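\documentclass{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{assump}[theor]{Assumption}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmp}{\mathrm{p}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\Ksg}{\mathrm{K}_{\mathrm{sg}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\hp}{\widehat{\rmp}(0)}
\newcommand{\hg}{\widehat{g}}
\newcommand{\Ept}{\mathcal{E}_{\mathrm{pt}}}
\newcommand{\Eavg}{\mathcal{E}_{\mathrm{avg}}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.}\ }

\title{A Short Proof of Cluster Extraction in Metric Measure Spaces}
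\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Jiradilok, and Mossel recently showed that sparse noisy observations of
pairwise distances suffice to extract a large cluster of radius $O(r)$ around every
point sampled from a metric measure space in which all $r$-balls have mass at least
$\phi(r)$. We give a short, self-contained proof of their theorem, with the same
sample size and running time. The procedure consists of one bipartite search, one
greedy selection, and one threshold test. It also lowers the bound on the number of
distinct clusters to $2/\phi(r)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noisy observations of a latent metric}
Let $X_1,\dots,X_n$ be hidden independent samples from a metric probability space
$(M,\rmd,\mu)$. Each pair $u,v$ receives a weight $Z_{u,v}$. With probability $\sfs$
this weight is a subgaussian measurement with mean $\rmp(\rmd(X_u,X_v))$, and otherwise
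it is zero. Neither the space nor the link function $\rmp$ is known. Two assumptions are
made.

\step{Lower $\phi$-regularity}
Each ball of small radius $r$ has mass at least $\phi(r)$.

\step{Local link assumption}
The link is bounded, non-increasing, and bi-Lipschitz on a window $[0,r_\rmp]$. Past the
window it may be flat, and it may jump.

\medskip
Soft random geometric graphs on manifolds or fractals fit this description, as do
symmetric stochastic block models. The task is to find, for each vertex $v$, many
vertices whose latent points are all near $X_v$. Averaging the weights between two such
clusters is the usual route to estimating a latent distance.

\subsection*{Results}
We reprove the main theorem of Huang, Jiradilok, and Mossel
\cite[Theorems 1.1 and 9.4]{HJM26} in a slightly stronger form.

\begin{theor}[Informal statement of Theorem~\ref{thm:main}]
Suppose that $0<\sqrt r\le c\min\{1,r_\mu,r_\rmp\}$, where $r_\mu$ is the scale up to which
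lower regularity holds, and that $\sfs n\phi(r)r^2\ge C\log n$. With probability
$1-o(1)$, one can estimate $\rmp(0)$ to within $Cr$ and find, for all vertices $v$, sets
$U_v$ with
\[
v\in U_v,\qquad X_{U_v}\subseteq B(X_v,Cr),\qquad |U_v|\ge\tfrac15\phi(r)n .
\]
At most $2/\phi(r)$ of these sets are distinct, and the running time is at most
\begin{equation}\label{eq:time}
\exp\left(\frac{C\log^2(3/\phi(r))}{\sfs r^2}\right)n^{2/3}
+\frac{Cn\log n}{\sfs\,\phi(r)r^2}.
\end{equation}
The constants $c,C$ depend only on the bi-Lipschitz constants, the bound on $|\rmp|$, and
the subgaussian norm. In particular, they do not depend on $r_\rmp$.
\end{theor}

For fixed $r$ and $\sfs$ the running time is $O(n\log n)$. Remark~\ref{rem:compare}
checks that every assertion of \cite[Theorem 9.4]{HJM26} follows. That paper also proves
a lower bound and converts clusters into distance estimates
\cite[Appendices A and C]{HJM26}. We do not revisit those separate arguments.

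\subsection*{Related work}
Distance recovery through clusters was developed for manifolds in
\cite{HJM24,HJM25,HJM26a}, and for a class of geodesic spaces by Fefferman, Marty, and Ren
\cite{FMR}. The only earlier proof of the general theorem that we know is the one in
\cite{HJM26}. It searches for sets of high internal density, prunes them, and refines the
survivors twice. Outliers beyond the window make this lose a square root in accuracy.
The loss is repaired by a first round at scale $\sqrt r$, which builds a ``fuzzy window
oracle'', and a second round with its own pruning analysis, which uses that oracle.

We keep the outline of search, pruning, and thresholding from \cite{HJM26}, together with
the idea of estimating $\rmp(0)$ by a maximum. The truncated distance
$\min\{\rmd,r_\rmp\}$ also occurs there, in the proof of Lemma~4.3. Other devices below are
older. Enumerating the subsets of a small sample and letting each one rank the remaining
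vertices is the exhaustive sampling method of Arora, Karger, and Karpinski \cite{AKK}
and of Goldreich, Goldwasser, and Ron \cite{GGR}. Selecting a maximal family with
disjoint neighborhoods is the $k$-center technique of Hochbaum and Shmoys \cite{HS}.
A final vote on withheld edges is standard in community detection; see \cite{HWX}. Our
contribution is the two observations below, which remove the oracle, the first round, and
the intermediate refinement. No result of these papers is used in the proof.

\subsection*{Proof ideas}
Call the average weight between a set $T$ and a vertex $v$, divided by $\sfs$, the
\emph{score} of $v$ against $T$.

\subsubsection*{Ingredient 1: every set is a sound test}
The function $\delta=\min\{\rmd,r_\rmp\}$ is a metric, and $\rmp(0)-\rmp(\rmd)\gtrsim\delta$
at all distances. Suppose two vertices both have expected score $\rmp(0)-O(r)$ against
$T$. By the triangle inequality, averaged over $T$, they are within $O(r)$ of each other.
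This needs no assumption on $T$. So we only have to find a few sets $T$ such that every
small ball scores well against one of them.

\subsubsection*{Ingredient 2: top-scoring sets have few outliers}
For a nearby point to score well against $T$, it suffices that $T$ has average radius
$O(r)$ and that at most an $r$-fraction of $T$ lies beyond the window. We take $T$ to be
the $k$ highest-scoring vertices against an $m$-set $S$, and we retain $T$ only when all
$k$ scores are nearly maximal. Then $rk$ outliers would create an $m\times rk$ rectangle
of weights with average noise at least of order $r_\rmp\gg\sqrt r$. Noise $\sqrt r$ on an
$m\times rk$ rectangle has the same tail bound as noise $r$ on an $m\times k$ rectangle.
One union bound therefore controls both the radius and the outliers.

\subsection*{Open questions}
The search is still exponential in $1/(\sfs r^2)$. The question from \cite{HJM26} of
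whether a statistical-computational gap exists is not addressed here.

\section{Graph model and standing assumptions}

Balls $B(x,t)$ are open and logarithms are natural. The following is the setting of
\cite[Section 2]{HJM26}.

\begin{defi}[Random graph model]
Let $(M,\rmd,\mu)$ be a metric probability space with $M=\operatorname{supp}\mu$, let
$\sfs\in(0,1]$, and let $\bfV$ be a set of $n\ge2$ vertices. The latent points
$X=(X_v)_{v\in\bfV}$ are i.i.d.\ with law $\mu$. For $u\ne v$ we observe
$Z_{u,v}=Z_{v,u}=B_{u,v}\widetilde Z_{u,v}$. Given $X$, all the variables $B_{u,v}$ and
$\widetilde Z_{u,v}$, indexed by unordered pairs, are independent, $B_{u,v}$ is
Bernoulli$(\sfs)$, and
\[
\E\bigl[e^{\lambda\widetilde Z_{u,v}}\mid X\bigr]
\le\exp\bigl(\lambda\,\rmp(\rmd(X_u,X_v))+\Ksg^2\lambda^2/2\bigr)
\qquad(\lambda\in\mathbb R).
\]
\end{defi}

\begin{assump}[Measure and link]\label{assump:model}
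We have $\mu(B(x,t))\ge\phi(t)$ for all $x\in M$ and $0<t\le r_\mu$. The link
$\rmp:[0,\infty)\to\mathbb R$ is non-increasing, $|\rmp|\le M_\rmp$ on
$[0,\operatorname{diam}M]$, and, for some $\ell_\rmp,L_\rmp,r_\rmp>0$,
\[
\ell_\rmp|a-b|\le|\rmp(a)-\rmp(b)|\le L_\rmp|a-b|\qquad(a,b\in[0,r_\rmp]).
\]
\end{assump}

All thresholds will be expressed through one constant,
\[
D:=32+L_\rmp+\ell_\rmp^{-1}+2M_\rmp+\Ksg .
\]

\begin{assump}[Scale]\label{assump:scale}
The target scale $r$ satisfies
\[
0<\sqrt r\le D^{-5}\min\{1,r_\mu,r_\rmp\},
\qquad
\sfs n\phi(r)r^2\ge D^5\log n .
\]
\end{assump}

Both assumptions are in force from now on. Note that $r\le\min\{1,r_\mu\}$ and
$D^{10}r\le r_\rmp$.

The procedure is given $Z$, $r$, $\phi(r)$, $\sfs$, and $D$. Arithmetic operations,
comparisons, and look-ups of single weights have unit cost. The output is a list of
clusters and, for each vertex, a pointer into that list.

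\section{Averages, events, and concentration}

The two probability estimates of this section are routine, and are proved in
Appendix~\ref{app:prob}.

\subsection{Pair averages}
For $x,y\in M$ put
\[
\delta(x,y):=\min\{\rmd(x,y),r_\rmp\},\qquad g(x,y):=\rmp(0)-\rmp(\rmd(x,y)).
\]
Then $\delta$ is a metric, and Assumption~\ref{assump:model} gives
\begin{equation}\label{eq:link}
\delta\le Dg\ \text{ and }\ 0\le g\le D\ \text{ everywhere},
\qquad
g\le D\delta\ \text{ wherever }\rmd\le r_\rmp .
\end{equation}
For nonempty finite families $P,Q$ of points, let $\delta(P,Q)$ and $g(P,Q)$ be the
averages over $P\times Q$. A vertex set stands for its family of latent points, counted
with multiplicity. A single vertex or point stands for a family of size one. Averaging
the pointwise inequalities gives
\begin{equation}\label{eq:triangle}
\delta(P,Q)\le Dg(P,Q),\qquad \delta(P,R)\le\delta(P,Q)+\delta(Q,R).
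\end{equation}
For disjoint nonempty $P,Q\subseteq\bfV$, define the observed average $\Nbar$ and its noise
$\xi$ by
\[
\Nbar(P,Q):=\frac1{\sfs|P||Q|}\sum_{u\in P,\,v\in Q}Z_{u,v}=\rmp(0)-g(P,Q)+\xi(P,Q).
\]

\begin{lemma}[Fluctuation of one pair average]\label{lem:tail}
Put $q:=D^3/(\sfs r^2)$. For fixed disjoint nonempty $P,Q\subseteq\bfV$ and $0<t\le1$,
\[
\Prob\bigl(|\xi(P,Q)|>t\mid X\bigr)\le2\exp\left(-\frac{4|P||Q|t^2}{qr^2}\right).
\]
\end{lemma}

\subsection{Working scales and blocks}
Set
\[
\varphi:=\phi(r),\qquad h:=\log(15/\varphi),\qquad
m:=\bigl\lceil qh+\sqrt{\log n}\,\bigr\rceil,\qquad k:=\lceil q\log n\rceil .
\]
The sample-size condition reads $n\varphi\ge D^2q\log n$. It implies $n\varphi\ge15$, so
$2\le h\le\log n$, and hence
\begin{equation}\label{eq:sizes}
\max\bigl\{qh,\ 2h+\sqrt{\log n}\bigr\}\le m,k\le2q\log n .
\end{equation}
Split $\bfV$ into two halves whose sizes differ by at most one. Let $V_3$ be one of them,
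so that $|V_3|\ge2n/5$. In the other half, fix disjoint blocks $V_1,V_2$ with
\[
|V_1|=\lceil4m/\varphi\rceil,\qquad|V_2|=\lceil4k/\varphi\rceil .
\]
There is room for them, since $|V_1|+|V_2|\le5(m+k)/\varphi\le20n/D^2$. A \emph{seed} is
any $m$-element subset of $V_1$.

\subsection{Occupancy and pair-average events}
For the analysis, fix a maximal set $Y\subseteq M$ of points at mutual distances at least
$2r$. The balls of radius $r$ around such points are disjoint and have mass at least
$\varphi$. Thus
\[
|Y|\le1/\varphi,\qquad M=\bigcup_{y\in Y}B(y,2r).
\]
Write $V_i(y):=\{v\in V_i:X_v\in B(y,r)\}$.

\begin{defi}[Good events]
Let $\Ept$ be the event that, for every $y\in Y$,
\[
|V_1(y)|\ge m,\qquad|V_2(y)|\ge2k,\qquad|V_3(y)|\ge\varphi n/5 .
\]
Let $\Eavg$ be the event that
\[
|\xi(S,Q)|\le r\sqrt{k/|Q|}
\qquad\text{for every seed $S$ and every $Q\subseteq V_2$ with $rk\le|Q|\le k$.}
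\]
\end{defi}

\begin{lemma}[Probability of the good events]\label{lem:events}
We have $\Prob(\Ept^c)\le\frac15e^{-\sqrt{\log n}/2}$ and $\Prob(\Eavg^c)\le2n^{-2}$.
\end{lemma}

\section{Bipartite search and probes}\label{sec:search}

Here is the whole procedure for the output block $V_3$. Ties are broken by a fixed order.

\step{Step 1: search}
For each seed $S$, let $T_S$ consist of the $k$ vertices $u\in V_2$ with the largest
scores $\Nbar(S,u)$. Let $\sigma(S)$ be the smallest of these $k$ scores. Put
\[
\hp:=\max_S\sigma(S),\qquad \hg(P,Q):=\hp-\Nbar(P,Q).
\]
Call $S$ \emph{good} if $\sigma(S)\ge\hp-3Dr$. The sets $T_S$ with $S$ good are the
\emph{probes}.

\step{Step 2: selection}
The \emph{neighborhood} of a probe $T$ is the set $\Gamma(T)$ of all seeds $S$ with
$\hg(S,T)\le D^4r$. Greedily choose a maximal family $\mathcal N$ of probes whose
neighborhoods are pairwise disjoint.

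\step{Step 3: threshold test}
For $T\in\mathcal N$, put $U(T):=\{v\in V_3:\hg(T,v)\le D^7r\}$. For $v\in V_3$, let $U_v$
be the largest of these sets that contains $v$.

\medskip
In this section and the next we work on $\Ept\cap\Eavg$, and the arguments are
deterministic. For each $y\in Y$, fix a seed $S_y\subseteq V_1(y)$.

\begin{lemma}[Estimating $\rmp(0)$]\label{lem:p0}
We have $|\hp-\rmp(0)|\le(2D+1)r$, and every seed $S_y$ is good.
\end{lemma}

\begin{proof}
Every seed satisfies $\sigma(S)\le\Nbar(S,T_S)\le\rmp(0)+r$, by $\Eavg$ and $g\ge0$.
Next, take $2k$ vertices of $V_2(y)$, and let $Q$ consist of the $k$ among them that score
lowest against $S_y$. All distances between $S_y$ and $Q$ are below $2r$, so
\eqref{eq:link} and $\Eavg$ give $\Nbar(S_y,Q)\ge\rmp(0)-2Dr-r$. Each of the other $k$
vertices scores at least this average. Therefore
\[
\rmp(0)-(2D+1)r\le\sigma(S_y)\le\hp\le\rmp(0)+r ,
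\]
which gives both claims.
\end{proof}

Since $\hg-g=\hp-\rmp(0)-\xi$, it follows that
\begin{equation}\label{eq:accurate}
|\hg(P,Q)-g(P,Q)|\le3Dt\qquad\text{whenever }t\ge r\text{ and }|\xi(P,Q)|\le t .
\end{equation}
In particular, \eqref{eq:accurate} applies with $t=r$ to any seed paired with any probe.

The next lemma is the heart of the proof. It says that, on average over a probe, the
Lipschitz bound on the link survives the outliers.

\begin{lemma}[Probes have few outliers]\label{lem:probe}
Let $S$ be a good seed and let $T=T_S$. Then $\delta(S,T)\le6D^2r$, and
\[
g(T,x)\le D\delta(T,x)+Dr\qquad\text{for every $x\in M$ with }\delta(T,x)\le r_\rmp/2 .
\]
\end{lemma}

\begin{proof}
Each $u\in T$ has $\hg(S,u)\le3Dr$, so each nonempty $Q\subseteq T$ has
$\hg(S,Q)\le3Dr$. If $|Q|\ge rk$, then \eqref{eq:triangle}, \eqref{eq:accurate}, and $\Eavg$
give
\[
\delta(S,Q)\le Dg(S,Q)\le6D^2r\sqrt{k/|Q|}\le6D^2\sqrt r .
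\]
Taking $Q=T$ proves the first claim. Now take
$Q=\{u\in T:\rmd(X_u,x)>r_\rmp\}$. If $|Q|\ge rk$, then
\[
r_\rmp=\delta(Q,x)\le\delta(Q,S)+\delta(S,T)+\delta(T,x)\le12D^2\sqrt r+r_\rmp/2<r_\rmp,
\]
which is impossible. So $|Q|<rk$. By \eqref{eq:link}, we have $g(u,x)\le D$ for $u\in Q$
and $g(u,x)\le D\delta(u,x)$ for $u\in T\setminus Q$. Averaging over $T$ finishes the proof.
\end{proof}

\section{Greedy selection of probes}

\begin{prop}[The selected probes are few and cover $M$]\label{prop:select}
We have $|\mathcal N|\le1/\varphi$. For every $y\in Y$ there is $T\in\mathcal N$ such that
$g(T,x)\le6D^6r$ for all $x\in B(y,2r)$.
\end{prop}

\begin{proof}
\step{Every neighborhood contains some $S_y$}
Let $T=T_S$ with $S$ good. By Lemma~\ref{lem:probe} and averaging, some $u\in T$ has
$\delta(S,u)\le6D^2r$. Choose $y\in Y$ with $X_u\in B(y,2r)$. Every $w\in S_y$ satisfies
\[
\delta(T,w)\le\delta(T,S)+\delta(S,u)+\delta(u,w)\le12D^2r+3r\le13D^2r\le r_\rmp/2 .
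\]
Apply Lemma~\ref{lem:probe} at each $X_w$, average over $w\in S_y$, and use
\eqref{eq:accurate}. This gives $\hg(S_y,T)\le13D^3r+4Dr\le D^4r$, that is,
$S_y\in\Gamma(T)$. The selected neighborhoods are disjoint, so
$|\mathcal N|\le|Y|\le1/\varphi$.

\step{Covering}
Fix $y\in Y$. By Lemma~\ref{lem:p0}, $T':=T_{S_y}$ is a probe. Its neighborhood is
nonempty, so by maximality there are $T\in\mathcal N$, possibly $T'$ itself, and a seed
$S\in\Gamma(T)\cap\Gamma(T')$. By \eqref{eq:triangle} and \eqref{eq:accurate}, both
$\delta(S,T)$ and $\delta(S,T')$ are at most $D(D^4+3D)r\le2D^5r$. Hence, for
$x\in B(y,2r)$,
\[
\delta(T,x)\le\delta(T,S)+\delta(S,T')+\delta(T',S_y)+\delta(S_y,x)
\le4D^5r+6D^2r+3r\le5D^5r\le r_\rmp/2 .
\]
Lemma~\ref{lem:probe} now gives $g(T,x)\le5D^6r+Dr\le6D^6r$.
\end{proof}

\section{Cluster extraction}

\begin{theor}\label{thm:main}
Under Assumptions~\ref{assump:model} and~\ref{assump:scale}, there is a procedure which,
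with probability at least $1-e^{-\sqrt{\log n}/2}$, outputs a number $\hp$ and sets
$U_v\subseteq\bfV$, $v\in\bfV$, such that:
\begin{enumerate}
\item $v\in U_v$, $|U_v|\ge\phi(r)n/5$, and $\rmd(X_w,X_v)<D^9r$ for all $w\in U_v$;
\item at most $2/\phi(r)$ of the sets $U_v$ are distinct;
\item $|\hp-\rmp(0)|\le3Dr$;
\item the running time is at most \eqref{eq:time}, with $C$ depending only on $D$.
\end{enumerate}
\end{theor}

\begin{proof}
Run the procedure of Section~\ref{sec:search} twice, with each half of $\bfV$ serving once
as $V_3$, and report $\hp$ from the first run. We analyze one run.

\step{Probability and independence}
Condition on $X$ and on the weights between $V_1$ and $V_2$. These determine $\mathcal N$
and whether $\Ept\cap\Eavg$ holds. Suppose that it holds. The weights between $V_2$ and
$V_3$ still have their conditional law given $X$, and $|\mathcal N|\le1/\varphi\le n$ by
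Proposition~\ref{prop:select}. By Lemma~\ref{lem:tail} and a union bound, outside an event
of probability $2n^2e^{-4k/q}\le2n^{-2}$ we have $|\xi(T,v)|\le r$ for all
$T\in\mathcal N$ and $v\in V_3$. Then \eqref{eq:accurate} gives
\begin{equation}\label{eq:final}
|\hg(T,v)-g(T,v)|\le3Dr\qquad(T\in\mathcal N,\ v\in V_3).
\end{equation}
By Lemma~\ref{lem:events}, the total failure probability of the two runs is at most
$\frac25e^{-\sqrt{\log n}/2}+8n^{-2}$. This is at most $e^{-\sqrt{\log n}/2}$, as $n\ge15$.

\step{Every vertex lies in a large set}
Given $v\in V_3$, choose $y\in Y$ with $X_v\in B(y,2r)$, and take $T$ from
Proposition~\ref{prop:select}. Since $6D^6+3D\le D^7$, \eqref{eq:final} shows that $U(T)$
contains $v$ and all of $V_3(y)$. So $U_v$ is defined, and $|U_v|\ge\varphi n/5$.

\step{Every set has small diameter}
If $T\in\mathcal N$ and $v,w\in U(T)$, then \eqref{eq:triangle} and \eqref{eq:final} give
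\[
\delta(v,w)\le Dg(T,v)+Dg(T,w)\le2D(D^7+3D)r<D^9r\le r_\rmp .
\]
Thus the truncation is inactive and $\rmd(X_v,X_w)<D^9r$. This proves (1). Each run
produces at most $|\mathcal N|\le1/\varphi$ sets, which is (2). Lemma~\ref{lem:p0} gives (3).

\step{Running time}
The number of seeds is $R\le(e|V_1|/m)^m\le e^{mh}$. Since
$h\sqrt{\log n}\le h^2+\frac14\log n$, we have $mh\le2qh^2+\frac14\log n$. Steps 1 and 2
tabulate the scores $\Nbar(S,u)$, pick the top $k$ for each seed, tabulate the averages
$\Nbar(S,T)$, and scan the probes once. By \eqref{eq:sizes}, their cost is
\[
O\bigl(R^2(m+k)|V_2|\bigr)
=O\bigl(e^{4qh^2}q^2\varphi^{-1}\sqrt n\log^2n\bigr)
=O\bigl(e^{5qh^2}n^{2/3}\bigr).
\]
Step 3 costs $O(|\mathcal N|kn)=O(q\varphi^{-1}n\log n)$. As $q=D^3/(\sfs r^2)$ and
$h\le3\log(3/\varphi)$, this proves (4).
\end{proof}

\begin{rem}[Comparison with the original statement]\label{rem:compare}
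Theorem 9.4 of \cite{HJM26} assumes $\sqrt r\le c\min\{1,r_\mu,r_\rmp\}$ and
$\sfs n\phi(r)r^2\ge C\Lambda\log n$, where $\Lambda$ is a sufficiently large parameter.
With
\[
F:=\exp\left(\frac{C}{\sfs r^2}\log^2\frac{3}{r\phi(r)}\right),
\]
it asserts, with probability $1-o(1)$, clusters of radius $C'r$ and size at least
$\phi(r)n/13$, at most $F$ distinct clusters, an estimate of $\rmp(0)$ to within $C'r$, and
running time $Fn\Lambda\log n$. Take $c=D^{-5}$, $C'=D^9$, and $C\ge D^5$ large in terms
of $D$. Then $2/\phi(r)\le F$, and \eqref{eq:time} is at most $Fn\log n$. So
Theorem~\ref{thm:main} gives all of these assertions for every $\Lambda\ge1$.
\end{rem}

\appendix

\section{Proofs of the probability estimates}\label{app:prob}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Condition on $X$. Fix a pair $u,v$, and put $a=\rmp(\rmd(X_u,X_v))$, so that $|a|\le D/2$.
For $|\lambda|\le1/D$, the number $w=\lambda a+\Ksg^2\lambda^2/2$ satisfies
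$|w|\le D|\lambda|\le1$. Hence $e^w-1\le w+w^2$, and
\[
\E e^{\lambda Z_{u,v}}\le1+\sfs(e^w-1)\le\exp\bigl(\sfs\lambda a+2\sfs D^2\lambda^2\bigr).
\]
Multiply over the $|P||Q|$ independent pairs and apply Markov's inequality with
$\lambda=\pm t/(4D^2)$. Each tail has probability at most
$\exp(-\sfs|P||Q|t^2/(8D^2))$. Finally, $\sfs/(8D^2)=D/(8qr^2)\ge4/(qr^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:events}]
\step{Occupancy}
Chernoff's inequality says that a binomial variable of mean $\nu$ is at most $\nu/2$ with
probability at most $e^{-\nu/8}$ \cite[Theorem 4.5]{MU}. The count $|V_i(y)|$ is binomial
with mean at least $\varphi|V_i|\ge4\min\{m,k\}$, and $\Ept$ holds if every such count is at
least $\varphi|V_i|/2$. By \eqref{eq:sizes} and a union bound over $i$ and $y$,
\[
\Prob(\Ept^c)\le3\varphi^{-1}e^{-h-\sqrt{\log n}/2}=\tfrac15e^{-\sqrt{\log n}/2}.
\]

\step{Pair averages}
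The number of pairs $(S,Q)$ in the definition of $\Eavg$ is at most
\[
\binom{|V_1|}{m}\sum_{j\le k}\binom{|V_2|}{j}
\le\left(\frac{e|V_1|}{m}\right)^m\left(\frac{e|V_2|}{k}\right)^k
\le\left(\frac{5e}{\varphi}\right)^{m+k}\le e^{(m+k)h}.
\]
For each pair, apply Lemma~\ref{lem:tail} with $t=r\sqrt{k/|Q|}\le\sqrt r\le1$. The failure
probability is at most $2e^{-4mk/q}$, whatever the size of $Q$. Since $m,k\ge qh$, this is
at most $2e^{-2(m+k)h}$. Hence $\Prob(\Eavg^c)\le2e^{-(m+k)h}\le2n^{-2}$.
\end{proof}

\begin{thebibliography}{HJM26b}

\bibitem[AKK99]{AKK}
S.~Arora, D.~Karger, and M.~Karpinski.
Polynomial time approximation schemes for dense instances of NP-hard problems.
\emph{J. Comput. System Sci.}, 58(1):193--210, 1999.

\bibitem[FMR25]{FMR}
C.~Fefferman, J.~Marty, and K.~Ren.
Recovering geodesic distances from noisy observations.
arXiv:2511.13025, 2025.

\bibitem[GGR98]{GGR}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
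Property testing and its connection to learning and approximation.
\emph{J. ACM}, 45(4):653--750, 1998.

\bibitem[HJM24]{HJM24}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Reconstructing the geometry of random geometric graphs.
arXiv:2402.09591, 2024.

\bibitem[HJM25]{HJM25}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Reconstructing Riemannian metrics from random geometric graphs.
arXiv:2511.05434, 2025.

\bibitem[HJM26a]{HJM26a}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Denoising distances beyond the volumetric barrier.
arXiv:2604.00432, 2026.

\bibitem[HJM26b]{HJM26}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Denoising distances in metric measure spaces.
arXiv:2606.18301, 2026.

\bibitem[HS86]{HS}
D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{J. ACM}, 33(3):533--550, 1986.

\bibitem[HWX15]{HWX}
B.~Hajek, Y.~Wu, and J.~Xu.
Information limits for recovering a hidden community.
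arXiv:1509.07859, 2015.

\bibitem[MU05]{MU}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}.
Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
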